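\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\qQ}{\mathcal Q}
\newcommand{\lL}{\mathcal L}
\newcommand{\bB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fF}{\mathcal F}
\newcommand{\eE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\uu}{\mathbf u}
\newcommand{\scal}[1]{\langle #1\rangle}
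\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Weak universality of $\Phi^4_3$: measurable non-linearity\\ and general smoothing mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weakly non-linear reaction-diffusion equations on $\T^3$ with a general higher order smoothing mechanism, driven by space-time white noise. We prove convergence in probability to the dynamical $\Phi^4_3(\lambda)$ model for every odd Borel non-linearity of polynomial growth. Not even continuity is required. For these equations the result was known for polynomials, and for equations with mollified noise it was known for non-linearities with more than three derivatives. The proof shows that, after a small adapted shift of the noise, the solution stays within $\eps^{1/2-}$ of the solution of the cubic equation in the supremum norm.
\end{abstract}

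\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}

Let $\xi$ be space-time white noise on $\R\times\T^3$, where $\T=\R/\Z$. By the dynamical $\Phi^4_3(\lambda)$ model we mean the renormalised version of
\begin{equation}\label{eq:phi43}
\partial_t\Phi=(\Delta-1)\Phi-\lambda\Phi^3+\xi .
\end{equation}
Local solutions were constructed in \cite{Hai14,CC18}, and they are global when $\lambda>0$ \cite{MW17}. This equation is the scaling limit of many weakly non-linear systems, and $\lambda$ depends on their reaction term only through its convolution with a Gaussian. That convolution is smooth however rough the reaction term is. One may therefore ask whether the convergence needs any regularity at all. We show that it does not, for the equations
\begin{equation}\label{eq:main}
\partial_t\Phi_\eps=(\lL_\eps-1)\Phi_\eps-\eps^{-3/2}G(\sqrt\eps\,\Phi_\eps)+C_\eps\Phi_\eps+\xi
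\end{equation}
introduced by Erhard and Xu \cite{EX}. Here $\lL_\eps$ is the Fourier multiplier with symbol $-\eps^{-2}\qQ(2\pi\eps|k|)$. Our hypothesis on $\qQ$ is the same as theirs.

\begin{assumption}\label{as:Q}
The function $\qQ\in C^5([0,\infty))$ is strictly positive on $(0,\infty)$, and $\qQ(r)=r^2+O(r^4)$ as $r\to0$. For some $\eta>0$ and every $\delta>0$,
\[
\qQ(r)\gtrsim r^{3+\eta},\qquad \max_{n\le5}|r^n\qQ^{(n)}(r)|\lesssim_\delta\qQ(r)^{1+\delta}\qquad(r\ge1).
\]
\end{assumption}

Let $X_\eps$ and $X$ be the stationary solutions of $\partial_tX_\eps=(\lL_\eps-1)X_\eps+\xi$ and $\partial_tX=(\Delta-1)X+\xi$. The variance $\sigma_\eps^2$ of $\sqrt\eps X_\eps(t,x)$ converges to
\[
\sigma^2=\frac12\int_{\R^3}\frac{\dd\theta}{\qQ(2\pi|\theta|)} .
\]
We write $H_n$ for the monic Hermite polynomials of variance $\sigma_\eps^2$, and expand $G=\sum_na_nH_n$ in $L^2(\mathcal N(0,\sigma_\eps^2))$.

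\begin{assumption}\label{as:G}
The function $G:\R\to\R$ is odd and Borel measurable, and $|G(u)|\le M(1+|u|)^M$ for some $M\ge3$. It may depend on $\eps$, provided that $M$ does not and that $\lambda_\eps:=a_3$ has a limit $\lambda$ as $\eps\to0$.
\end{assumption}

If $G$ does not depend on $\eps$, the last condition is automatic and
\begin{equation}\label{eq:lambda}
\lambda=\tfrac16(G*\mu)'''(0),\qquad\mu=\mathcal N(0,\sigma^2).
\end{equation}

We work with a filtration $(\fF_t)_{t\ge0}$ such that $\fF_0$ contains the noise at negative times and $\xi$ is an $(\fF_t)$-white noise at positive times. Let $\Phi_\eps(0)$ be an $\fF_0$-measurable continuous function. A \emph{solution} of \eqref{eq:main} is an adapted mild solution on a stochastic interval $[0,\zeta_\eps)$ such that $\Phi_\eps(t)-e^{t(\lL_\eps-1)}\Phi_\eps(0)$ is jointly continuous, and is unbounded near $\zeta_\eps$ if $\zeta_\eps<\infty$. Weak solutions exist by Girsanov's theorem, applied up to exit times from bounded sets. We allow an $\eps$-dependent enlargement of the probability space to carry one. Our results hold for every solution.

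Let $\bB^\alpha$ be the closure of the smooth functions in the Besov space $B^\alpha_{\infty,\infty}(\T^3)$, with norm $\|\cdot\|_\alpha$. We fix a sufficiently small $\beta\in(0,\frac1{10})$; it is the exponent called $\kappa$ in \cite{EX}.

\begin{thm}\label{th:main}
Let Assumptions \ref{as:Q} and \ref{as:G} hold, and let $C_\eps$ be given by \eqref{eq:C}. Suppose that $\Phi_\eps(0)=X_\eps(0)+U_\eps$, where $U_\eps$ is $\fF_0$-measurable and $U_\eps\to U$ in $\bB^\beta$ in probability. Let $\Phi$ be the solution of $\Phi^4_3(\lambda)$ with $\Phi(0)=X(0)+U$, and let $T_*$ be its lifetime. Then for all $T,\delta>0$ we have $\PP(\zeta_\eps\le T<T_*)\to0$, and
\begin{equation}\label{eq:conv}
\one_{\{T<T_*\wedge\zeta_\eps\}}\sup_{0<t\le T}\,(1\wedge t/\eps^2)^\delta\,\big\|(\Phi_\eps-X_\eps)(t)-(\Phi-X)(t)\big\|_\beta\longrightarrow0
\end{equation}
in probability. If $\lambda\ge0$, then $T_*=\infty$ almost surely.
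\end{thm}

\begin{rmk}
The member of the $\Phi^4_3(\lambda)$ family that appears is specified in Appendix~\ref{app:cubic}. Since $X_\eps\to X$ in $C([0,T];\bB^{-1/2-\beta})$ by \cite[Theorem 4.1]{EX}, \eqref{eq:conv} gives the convergence of $\Phi_\eps$ to $\Phi$. The weight acts only for $t\le\eps^2$, and is the one used in \cite{EX}.
\end{rmk}

We deduce Theorem~\ref{th:main} from a quantitative comparison with the cubic equation
\begin{equation}\label{eq:cubic}
\partial_t\Psi_\eps=(\lL_\eps-1)\Psi_\eps-\lambda_\eps\Psi_\eps^3+\big(3\lambda_\eps\sigma_\eps^2/\eps+\widetilde m\big)\Psi_\eps+\xi ,
\end{equation}
where $\widetilde m$ is the usual logarithmic counterterm, given in \eqref{eq:m}. For a small $\kappa>0$, the size of a field is measured by
\begin{equation}\label{eq:bracket}
[\Phi]_t=(1\wedge t/\eps^2)^\kappa\sup_{s\in\{0\}\cup[1,\eps^{-3/2}]}(1+s)^{1/4}\sqrt\eps\,\big\|e^{\eps^2s(\lL_\eps-1)}\Phi(t)\big\|_{L^\infty}.
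\end{equation}

\begin{thm}\label{th:comparison}
Let Assumptions \ref{as:Q} and \ref{as:G} hold, and let $C_\eps$ be given by \eqref{eq:C}. Fix $T>0$ and $\nu\in(0,\frac1{100}]$, and let $\kappa$ be small enough in terms of $M$ and $\nu$. For all small $\eps$ and every solution $\Phi_\eps$ of \eqref{eq:main}, there are a stopping time $\varrho_\eps\le T$ with $\varrho_\eps<\zeta_\eps$ and adapted fields $Z_\eps,h_\eps$ with the following properties.
\begin{enumerate}
\item On $[0,\varrho_\eps]$, the field $\Phi_\eps+Z_\eps$ solves \eqref{eq:cubic} with initial datum $\Phi_\eps(0)$ and noise $\xi+h_\eps$.
\item Almost surely, for $t\le\varrho_\eps$,
\[
\|Z_\eps(t)\|_{L^\infty}\le\eps^{\frac12-\nu},\qquad\|\nabla Z_\eps(t)\|_{L^\infty}\le\eps^{-\frac65},\qquad\int_0^{\varrho_\eps}\|h_\eps(r)\|_{L^\infty}^2\dd r\lesssim\eps^{\frac15-4\nu}.
\]
\item For every $n$, we have $\PP\big(\varrho_\eps<T,\ [\Phi_\eps]_{\varrho_\eps}<\eps^{-\kappa}\big)\lesssim_n\eps^n$.
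\end{enumerate}
The constants do not depend on the initial datum, and depend on $G$ only through $M$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use Theorem~\ref{th:comparison} and the known convergence of \eqref{eq:cubic}, which is recalled in Theorem~\ref{th:cubic} and Corollary~\ref{cor:cubic}.

Put $\xi'=\xi+h_\eps\one_{[0,\varrho_\eps]}$. The bound on $h_\eps$ is deterministic. Girsanov's theorem therefore gives a measure $\PP'$ under which $(U_\eps,U,\xi')$ has the law that $(U_\eps,U,\xi)$ has under $\PP$. By Pinsker's inequality, $\|\PP-\PP'\|_{\rm TV}\lesssim\eps^{1/10-2\nu}$. We mark with a prime the objects built from $(U_\eps,U,\xi')$. The conclusions of Theorem~\ref{th:cubic} and Corollary~\ref{cor:cubic} hold for the primed objects under $\PP'$, and hence under $\PP$.

Next we compare the two limits. The pair
\[
\Sigma(U,\xi)=\big(\one_{\{T<T_*\}},\ \one_{\{T<T_*\}}(\Phi-X)\big)\in\R\times C([0,T];\bB^\beta)
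\]
is a Borel function of $(U,\xi)$. Here we view $\xi$ in a separable Hilbert space of distributions into which $L^2$ embeds continuously. By Lusin's theorem, for each $a>0$ the map $\Sigma$ is uniformly continuous on a compact set that contains $(U,\xi)$ with probability at least $1-a$. This set contains $(U,\xi')$ with probability at least $1-a-o(1)$, and $\|\xi'-\xi\|_{L^2}\to0$. So $\Sigma(U,\xi')-\Sigma(U,\xi)\to0$ in probability.

We now work on $\{T<T_*\}$ and discard events of vanishing probability. Then $T<T_*'$, and so $\sup_{t\le T}[\Psi_\eps']_t\le\eps^{-\kappa}/2$. Pathwise uniqueness for \eqref{eq:cubic} at fixed $\eps$ gives $\Phi_\eps=\Psi_\eps'-Z_\eps$ on $[0,\varrho_\eps]$. By Lemma~\ref{le:L1}, $[Z_\eps]_t\lesssim\eps^{5/8-\nu}$ on this interval. Hence $[\Phi_\eps]_{\varrho_\eps}<\eps^{-\kappa}$, and item 3 of Theorem~\ref{th:comparison} lets us assume that $\varrho_\eps=T<\zeta_\eps$. On $[0,T]$ we then have
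\[
(\Phi_\eps-X_\eps)-(\Phi-X)=\big[(\Psi_\eps'-X_\eps')-(\Phi'-X')\big]+\big[(\Phi'-X')-(\Phi-X)\big]+(X_\eps'-X_\eps)-Z_\eps .
\]
We have shown that both square brackets tend to zero. The third term is $\int_0^te^{(t-r)(\lL_\eps-1)}h_\eps(r)\dd r$. By Lemma~\ref{le:L1} and interpolation, the semigroup maps $L^\infty$ to $\bB^\beta$ with norm $\lesssim t^{-\beta}$ for $t\le T$, so this term tends to zero by Cauchy--Schwarz. Finally, $\|Z_\eps(t)\|_\beta\lesssim\eps^{(1/2-\nu)(1-\beta)-6\beta/5}\to0$.
\end{proof}

\begin{eg}
The double well $V(u)=\frac12(|u|-1)^2$ has the discontinuous derivative $G(u)=u-\operatorname{sign}u$. Formula \eqref{eq:lambda} gives $\lambda=(3\sqrt{2\pi}\,\sigma^3)^{-1}$. For $\lL_\eps=\Delta-\eps^2\Delta^2$ we have $\sigma^2=1/(8\pi)$, so the solutions converge on every time interval to $\Phi^4_3(16\pi/3)$.
\end{eg}

\begin{rmk}
Theorem~\ref{th:comparison} allows any $\fF_0$-measurable continuous initial datum. The form $X_\eps(0)+U_\eps$ in Theorem~\ref{th:main} is the one in \cite{EX}, and is needed only to quote the cubic case. Unlike the pathwise argument of \cite{EX}, ours needs the initial datum not to anticipate the noise.
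\end{rmk}

\subsection{Motivation and related works}

\subsubsection{Regularity of the non-linearity in weak universality}

Results of this kind began with Hairer and Quastel \cite{HQ} for the KPZ equation. For $\Phi^4_3$ with the Laplacian and a mollified noise, polynomial $G$ was treated in \cite{HX18}, and in \cite{SX} for non-Gaussian noise. Furlan and Gubinelli \cite{FG} reached $G\in C^9$; see \cite{ZZ} for the whole space. Building on \cite{HX19}, Kong and Zhao \cite{KZ} reduced this to $G\in C^{3,\alpha}$ with any $\alpha>0$. To our knowledge this is the weakest regularity assumption in the literature on $\Phi^4_3$. It is what a third order Taylor expansion of $G$ around the free field requires, and they point out that going below it should need new ideas.

Equation \eqref{eq:main}, with white noise and general $\qQ$, was treated in \cite{EX} for polynomial $G$. A KPZ analogue, with polynomial smoothing and non-linearities having more than two derivatives, is in \cite{KWX}. Other recent works concern the full subcritical regime \cite{Duch}, long-range correlated noise with analytic $G$ \cite{GT}, and stronger quintic perturbations \cite{CK}.

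Theorem~\ref{th:main} keeps the smoothing mechanisms of \cite{EX} and removes all regularity assumptions on $G$. It does not formally contain \cite{FG,KZ}: their noise is smooth in time, whereas we use its whiteness, and their initial data are more general. For KPZ, convergence in law for Lipschitz non-linearities is known through energy solutions \cite{GP,Yang}. That method relies on a Gaussian invariant measure, which \eqref{eq:main} does not have.

\subsubsection{Origins of the method}

We combine two known ideas. The first is to expand an irregular function of a process along its Gaussian conditional expectations. This is the It\^o--Tanaka trick of regularisation by noise \cite{FGP}, in the Clark--Ocone form of \cite{CDR,GG}. We apply it twice, along the non-linear solution itself. The outcome plays the role that the second order Boltzmann--Gibbs principle \cite{GJ} plays for KPZ.

The second idea is to keep two solutions close by a control and to pay for the control with Girsanov's theorem. This is the method of generalised couplings \cite{Hai02}, used for equations with irregular coefficients in \cite{KS,BM}.

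What is new here is the corrector \eqref{eq:z} and the averaging estimate of Theorem~\ref{th:averaging}, which together make the cost of the control vanish. No enhanced noise is built from $G$.

\subsection{Structure of the article}

It remains to prove Theorem~\ref{th:comparison}. Section~\ref{sec:setup} fixes $C_\eps$ and derives an equation for the corrector $Z_\eps$. Section~\ref{sec:corrector} proves Theorem~\ref{th:comparison} from an estimate on the source term of that equation. The estimate, Theorem~\ref{th:averaging}, is proved in Section~\ref{sec:averaging}. The appendices contain heat kernel bounds and the result we quote from \cite{EX}.

\subsection{Notations}

Throughout, $\eps$ is small and $\scal s=1+s$. The $L^2$ pairing in space is $\scal{\cdot,\cdot}$. Constants in $\lesssim$ may depend on $\qQ,M,T,\nu,\kappa$ and on a moment exponent $p\ge2$, but not on $\eps$. We write
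\[
A\preceq B\quad\text{if}\quad|A|\lesssim\eps^{-C\kappa}B,\qquad\qquad\omega(s)=1+s^{-C\kappa}.
\]
In both notations $C$ depends only on $M$ and may change from line to line. In particular, $\preceq$ absorbs powers of $\log(1/\eps)$, and $\omega(s)\preceq1$ for $s\ge\eps^2$. We take $\kappa$ so small that $C\kappa\le\nu/2$ for the finitely many $C$ that occur. We also fix the two scales
\[
S=\eps^{-4/5},\qquad N=\eps^{-13/10},
\]
and note that $S^{-3/4}=\eps S^{1/2}=\eps^{3/5}$ and $S^{5/4}=\eps^{-1}$.

\section{Setting up the proof}\label{sec:setup}

From now on we use microscopic variables. Let $\Lambda=(\R/\eps^{-1}\Z)^3$, and set
\[
\phi(t,x)=\sqrt\eps\,\Phi_\eps(\eps^2t,\eps x),\qquad\bar X(t,x)=\sqrt\eps\,X_\eps(\eps^2t,\eps x),\qquad[\phi]_t=[\Phi_\eps]_{\eps^2t}.
\]
Let $P_s$ be the multiplier $e^{-sq(\theta)}$ on $\Lambda$, where $q(\theta)=\qQ(|\theta|)+\eps^2$ and $\theta\in2\pi\eps\Z^3$. Let $p_s$ be its kernel, and put
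\[
v(s)=\int_0^s\|p_{s'}\|_{L^2}^2\dd s',\qquad\cC(\tau,y)=\E\,\bar X(\tau,y)\bar X(0,0).
\]
Then $v(\infty)=\sigma_\eps^2$ and $|\cC(\tau,y)|\le\sigma_\eps^2-v(\tau/2)$. We use the bounds of Appendix~\ref{app:kernel} on $p_s$ and $v$ freely. Define
\[
f(u)=G(u)-a_1u,\qquad R=f-\lambda_\eps H_3,\qquad m=C_\eps-a_1/\eps .
\]
A function has \emph{rank} $n$ if it is orthogonal to $H_0,\dots,H_{n-1}$. Since $G$ is odd, $f$ has rank $3$ and $R$ has rank $5$. Both are $\lesssim(1+|u|)^M$. With $W$ the cylindrical Wiener process on $L^2(\Lambda)$ obtained by rescaling $\xi$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:micro}
\phi(t)=P_t\phi(0)+\int_0^tP_{t-r}\big(\mathrm dW_r+b(r)\dd r\big),\qquad b=-\eps f(\phi)+\eps^2m\phi .
\end{equation}
Equation \eqref{eq:cubic} has the same form, with drift $u\mapsto-\eps\lambda_\eps H_3(u)+\eps^2\widetilde mu$.

\subsection{Heuristic explanation of Theorem~\ref{th:comparison}}

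This subsection is not used in the proofs. The space-time volume is of order $\eps^{-5}$, so Girsanov's theorem can only remove drifts of size $o(\eps^{5/2})$. The unwanted drift $\eps R(\phi)$ is much larger. It oscillates, however, and the response $z$ of the linear equation to it is only of size $\eps$.

A function of rank $n$, averaged over the noise of the last $s$ units of time, becomes smooth and has size $s^{-n/4}$. Averaging $\eps R(\phi)$ in this way produces a martingale and a term of order $\eps^2$, which comes from the drift of $\phi$. Inserting $z$ into the cube produces another term of order $\eps^2$. We average these two terms again, over a time $S$. Apart from martingales and a multiple of $\phi$, which shifts the mass, this leaves errors $\eps^2S^{-3/4}$ and $\eps^3S^{1/2}$. Both equal $\eps^{13/5}$, which is small enough because $13/5>5/2$.

\subsection{The renormalisation constant}

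Set
\begin{equation}\label{eq:m}
\begin{split}
\widetilde m&=-18\lambda_\eps^2\int_0^\infty\!\!\int_\Lambda p_\tau(y)\,\cC(\tau,y)^2\dd y\dd\tau,\\
\gamma&=\int_0^\infty\!\!\int_\Lambda p_\tau(y)\Big(\sum_{n\ge5}n\,n!\,a_n^2\,\cC(\tau,y)^{n-1}+\sum_{n\ge3}(n+2)!\,a_na_{n+2}\,\cC(\tau,y)^n\Big)\dd y\dd\tau,
\end{split}
\end{equation}
and
\begin{equation}\label{eq:C}
C_\eps=a_1/\eps+\widetilde m-\gamma .
\end{equation}
The series converge for $\tau>0$, because $|\cC|<\sigma_\eps^2$ and $\sum_nn!\,a_n^2\sigma_\eps^{2n}<\infty$. The deterministic bound \eqref{eq:gamma} below shows that $\gamma$ is well defined and $|\gamma|\lesssim1$. Appendix~\ref{app:kernel} gives
\[
|\widetilde m|\lesssim\int_0^\infty\omega(\tau)\scal\tau^{-1}e^{-\eps^2\tau}\dd\tau\lesssim\log(1/\eps).
\]
Thus $m=\widetilde m-\gamma\preceq1$. For polynomial $G$, \eqref{eq:C} is the constant of \cite[Section 2.3]{EX} written in Hermite coefficients.

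\subsection{Derivation of the equation for the corrector}

The cubic drift evaluated at $\phi+z$, minus $b$, equals
\begin{equation}\label{eq:w}
w=\eps R(\phi)+\eps^2\gamma\phi-3\eps\lambda_\eps H_2(\phi)z+w_0,\qquad w_0=-\eps\lambda_\eps(3\phi z^2+z^3)+\eps^2\widetilde mz .
\end{equation}
Let $\chi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$, and be affine in between. With the convention $w(t)=0$ for $t<0$, we look for $z$ and $h$ such that
\begin{equation}\label{eq:z}
z(t)=\int_0^{2N}\chi(s/N)P_sw(t-s)\dd s,\qquad h(t)=-\frac1N\int_N^{2N}P_sw(t-s)\dd s .
\end{equation}
Since $1-\chi(s/N)=N^{-1}\,|[N,2N]\cap[0,s]|$, the semigroup property gives
\begin{equation}\label{eq:zmild}
z(t)=\int_0^tP_{t-r}(w+h)(r)\dd r .
\end{equation}
Adding \eqref{eq:micro} and \eqref{eq:zmild} shows that $\phi+z$ solves the cubic equation driven by $\mathrm dW+h\dd t$.

\section{Solution theory for the corrector}\label{sec:corrector}

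\subsection{The fixed point equation}

By Lemma~\ref{le:L1}, almost surely $\|\phi(t)\|_{L^\infty}=O(t^{-\delta})$ as $t\to0$, for every $\delta>0$. So $t\mapsto[\phi]_t$ is continuous and vanishes at $0$. It is unbounded near a finite lifetime.

The source $w$ is a polynomial in $z$. Its coefficients are adapted, locally bounded for $t>0$, and $O(t^{-\delta})$ near $0$. Picard iteration therefore gives a unique continuous adapted solution $z$ of \eqref{eq:w}--\eqref{eq:z}, which exists as long as $\phi$ exists and $z$ stays bounded.

Let $\varrho$ be the minimum of $T/\eps^2$ and the first time at which equality holds in one of
\begin{equation}\label{eq:stop}
\begin{aligned}
[\phi]_t&\le\eps^{-\kappa},&\|P_Sz(t)\|_{L^\infty}&\le\eps^{1-\nu}\big(S^{-1/4}+e^{-t/N}\big),\\
\|z(t)\|_{L^\infty}&\le\eps^{1-\nu},\qquad&\|h(t)\|_{L^\infty}&\le\eps^{\frac{13}5-2\nu}+\eps^{1-\nu}N^{-1}e^{-t/N}.
\end{aligned}
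\end{equation}
It is positive and smaller than the lifetimes of $\phi$ and $z$. After time $\varrho$ we set $b=w=0$, and we continue $\phi,z,h$ by the integral formulas in \eqref{eq:micro} and \eqref{eq:z}. This changes nothing on $[0,\varrho]$. All times $t$ below lie in $[0,T/\eps^2]$.

\subsection{Some preliminary bounds}

From \eqref{eq:w} and \eqref{eq:stop} we read off, for $t\le\varrho$,
\begin{equation}\label{eq:crude}
|b|+|w|\preceq\eps\,\omega(t),\qquad|w-\eps R(\phi)|+|h|\preceq\eps^{2-\nu}\omega(t),\qquad w_0\preceq\eps^{3-2\nu}\omega(t).
\end{equation}
For a field $F$ we write $\nn{F(t,x)}=\|\one_{\{t\le\varrho\}}F(t,x)\|_{L^p(\PP)}$. All bounds on this quantity hold for every $p\ge2$, uniformly in $x$.

\begin{defn}
A \emph{fluctuation of weight $A$} is a field $J(t,x)=\int_0^t\scal{k(t,x;r,\cdot),\mathrm dW_r}$ whose integrand is progressively measurable in $r$ and satisfies
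\[
|k(t,x;r,y)|\le K(t-r,x-y)
\]
for a deterministic $K$ with $\|K\|_{L^1(\R_+\times\Lambda)}\le A$.
\end{defn}

Let $\psi\in L^1\cap L^2$ be a deterministic function of space-time. The stochastic Fubini theorem applies to all fluctuations that we use; see Section~\ref{sec:ito}. So $\iint\psi J$ is a stochastic integral, and by Young's inequality its bracket is at most $A^2\|\psi\|_{L^2}^2$. The Burkholder--Davis--Gundy (BDG) inequality gives
\begin{equation}\label{eq:young}
\Big\|\iint\psi J\Big\|_{L^p(\PP)}\lesssim A\,\|\psi\|_{L^2}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:comparison}}

Set $\varrho_\eps=\eps^2\varrho$ and
\[
Z_\eps(t,x)=\eps^{-1/2}z(t/\eps^2,x/\eps),\qquad h_\eps(t,x)=\eps^{-5/2}h(t/\eps^2,x/\eps).
\]
Item 1 follows from \eqref{eq:zmild}. In item 2, the bound on $Z_\eps$ is part of \eqref{eq:stop}. By Lemma~\ref{le:L1} and \eqref{eq:crude}, $\nabla z\preceq\eps N^{1/2}$, so $\nabla Z_\eps\preceq\eps^{-23/20}$. Moreover,
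\[
\int_0^{\varrho_\eps}\|h_\eps\|_{L^\infty}^2=\eps^{-3}\int_0^\varrho\|h\|_{L^\infty}^2\lesssim\eps^{-5}\eps^{\frac{26}5-4\nu}+\eps^{-1-2\nu}N^{-1}\lesssim\eps^{\frac15-4\nu}.
\]
For item 3 we must show that, with overwhelming probability, the three conditions on $z$, $P_Sz$ and $h$ are strict at time $\varrho$.

\medskip\noindent\emph{Step 1: moments.}
By Theorem~\ref{th:averaging}, $w=J+E$ up to time $\varrho$, where $J$ is a fluctuation of weight $\preceq\eps$ and $\nn{E(t,x)}\preceq\eE(t)$, with
\begin{equation}\label{eq:E}
\eE(t)=\eps^{\frac{13}5-\nu}+\eps\big(N^{-1}+t^{-1/2}\scal t^{-1/2}\big)e^{-t/N}.
\end{equation}
Each of $z(t,x)$, $P_Sz(t,x)$ and $Nh(t,x)$ has the form $\iint\psi_{t,x}w$, where
\[
|\psi_{t,x}(t-s,x-y)|\le|p_s(y)|,\qquad|p_{S+s}(y)|,\qquad\one_{\{s\ge N\}}|p_s(y)|
\]
respectively, and $\psi_{t,x}$ vanishes unless $0\le s\le2N$. By Lemma~\ref{le:L2}, the three $L^2$ norms are $\lesssim1$, $S^{-1/4}$ and $N^{-1/4}$. We apply \eqref{eq:young} to $J$. By Minkowski's inequality, the contribution of $E$ is in each case
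\[
\preceq\int_0^{t\wedge2N}\omega(s)\,\eE(t-s)\dd s\preceq N\eps^{\frac{13}5-\nu}+\eps e^{-t/N}.
\]
Since $N\eps^{13/5-\nu}\le\eps S^{-1/4}$ and $\eps N^{-5/4}\le\eps^{13/5}$, we obtain
\[
\nn{z(t,x)}\preceq\eps,\qquad\nn{P_Sz(t,x)}\preceq\eps\big(S^{-1/4}+e^{-t/N}\big),\qquad\nn{h(t,x)}\preceq\eps^{\frac{13}5-\nu}+\eps N^{-1}e^{-t/N}.
\]
Each of these norms is therefore $\lesssim\eps^{\nu/2}$ times the corresponding threshold in \eqref{eq:stop}.

\medskip\noindent\emph{Step 2: suprema.}
By Lemma~\ref{le:L2}, the maps $(t,x)\mapsto\psi_{t,x}\in L^2$ are H\"older continuous uniformly in $\eps$. By \eqref{eq:crude}, $\|w\|_{L^2}\lesssim\eps^{-2}$. So the three fields are H\"older continuous with a deterministic constant $\lesssim\eps^{-2}$. The thresholds are at least $\eps^3$, and vary by a factor at most $2$ over unit times.

Take a space-time grid of mesh $\eps^{n_0}$, with $n_0$ large and fixed. If one of the three conditions is an equality at time $\varrho$, then the field exceeds a quarter of its threshold at some grid point with $t\le\varrho$. By Step 1 and Markov's inequality, this has probability $\lesssim\eps^{-5-4n_0}\eps^{p\nu/2}$. As $p$ is arbitrary, item 3 follows.\qed

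\section{Averaging of the source term}\label{sec:averaging}

\subsection{The main averaging theorem}

\begin{thm}\label{th:averaging}
There is a fluctuation $J$ of weight $\preceq\eps$ such that $\nn{w(t,x)-J(t,x)}\preceq\eE(t)$ for all $t>0$, where $\eE$ is given by \eqref{eq:E}.
\end{thm}

\subsection{Notations and observations}\label{sec:ito}

For $0\le s\le t$ and a Borel function $g$ of polynomial growth, put
\[
\phi^s(t,x)=P_s\phi(t-s)(x),\qquad z^s(t,x)=P_sz(t-s)(x),\qquad g_s=g*\mathcal N(0,v(s)).
\]
The function $g_s$ is smooth for $s\in(0,\infty]$. For example, $H_{2,s}(u)=u^2-\sigma_\eps^2+v(s)$. When the argument of a field is omitted, it is $(t,x)$.

Let $\mathrm d\widetilde W=\mathrm dW+b\dd t$. By \eqref{eq:crude}, the $L^2$ norm of $b$ has a deterministic bound for fixed $\eps$. So $\widetilde W$ is a cylindrical Wiener process under a measure $\PP^0$ equivalent to $\PP$. By \eqref{eq:micro},
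\begin{equation}\label{eq:lag}
\phi^{t-r}(t,x)=P_t\phi(0)(x)+\int_0^r\scal{p_{t-r'}(x-\cdot),\mathrm d\widetilde W_{r'}}.
\end{equation}
Hence $g_{t-r}(\phi^{t-r})=\E^0[g(\phi(t,x))\,|\,\fF_r]$. It\^o's formula for $r<t$ and martingale convergence as $r\uparrow t$ give, for $0<D\le t$,
\begin{equation}\label{eq:ito}
g(\phi(t,x))=g_D(\phi^D)+\int_{t-D}^tg_{t-r}'(\phi^{t-r})\,\scal{p_{t-r}(x-\cdot),\mathrm d\widetilde W_r}.
\end{equation}
This identity holds $\PP^0$-almost surely, hence $\PP$-almost surely.

The measure $\PP^0$ serves only to derive such identities and to integrate them in their parameters. Under $\PP^0(\cdot\,|\,\fF_0)$, and for fixed $\eps$, the functionals that we expand have bounded second moments. By It\^o's isometry, the stochastic Fubini theorem applies to their expansions, also after a factor $\one_{\{r\le\varrho\}}$ is inserted. The accompanying integrals against $b$ converge absolutely. All estimates are made under $\PP$.

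On $\{t\le\varrho\}$, inserting $\one_{\{r\le\varrho\}}$ does not change an integral over $r\le t$, and we always do so. Integrands then need only be bounded for $r\le\varrho$. An integral against $\mathrm d\widetilde W$ splits into a fluctuation and a \emph{drift part}, which is the integral against $b\dd r$.

Finally, for fields defined for $t\ge8S$, we write $F\equiv F'$ if
\[
\nn{(F-F'-J)(t,x)}\preceq\eps^{3/5}\qquad(t\ge8S)
\]
for some fluctuation $J$ of weight $\preceq\eps^{-1}$. In that case $\eps^2(F-F')$ is of the form allowed in Theorem~\ref{th:averaging}.

\subsection{Preliminary lemmas}

\begin{lem}\label{le:rank}
Let $g$ have rank $n$ and satisfy $|g(u)|\lesssim(1+|u|)^M$. For $j\ge0$ and $s\in(0,\infty]$,
\begin{equation}\label{eq:rank}
|g_s^{(j)}(u)|\lesssim v(s)^{-j/2}\big(|u|+\scal s^{-1/4}\big)^{(n-j)_+}(1+|u|)^M .
\end{equation}
Consequently, if $n\le5$, $1\le t-s\le\varrho$ and $s\le\eps^{-3/2}$, then
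\begin{equation}\label{eq:rankphi}
\phi^s\preceq\omega(s)\scal s^{-1/4},\qquad g_s^{(j)}(\phi^s)\preceq\omega(s)\,v(s)^{-j/2}\scal s^{-(n-j)_+/4}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating the Gaussian density gives $|g_s^{(j)}(u)|\lesssim v(s)^{-j/2}(1+|u|)^M$. This suffices if $s\le1$ or $|u|\ge1$.

Otherwise consider $\widehat g(u,v)=(g*\mathcal N(0,v))(u)$ on $[-1,1]\times[v(1),\sigma_\eps^2]$. All its derivatives are bounded there, and $\partial_v\widehat g=\frac12\partial_u^2\widehat g$. By the rank condition, $\partial_u^i\partial_v^k\widehat g(0,\sigma_\eps^2)=0$ whenever $i+2k<n$. Taylor's formula at $(0,\sigma_\eps^2)$ and the bound $\sigma_\eps^2-v(s)\lesssim\scal s^{-1/2}$ give \eqref{eq:rank}.

The bound on $\phi^s$ follows from \eqref{eq:stop}, together with Lemma~\ref{le:L1} when $s<1$.
\end{proof}

Spatial averages of the drift are smaller than the drift itself, even at a fixed time.

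\begin{lem}\label{le:drift}
For $t\ge S+1$ and $\tau>0$, we have $\nn{P_\tau b(t)(x)}\preceq\eps\,\omega(\tau)\big(\scal\tau^{-3/4}+\eps^{3/5}\big)$. In particular, the bound is $\preceq\eps\,\omega(\tau)\scal\tau^{-3/4}$ for $\tau\le2S$.
\end{lem}

\begin{proof}
For $\tau\le1$ this follows from \eqref{eq:crude}, so let $\tau\ge1$. The term $\eps^2m\phi$ contributes $\preceq\eps^2$. For the other term of $b$, expand $f(\phi(t,y))$ by \eqref{eq:ito} with $D=S$. By \eqref{eq:rankphi} and \eqref{eq:crude}, the first term is $\preceq S^{-3/4}$, and the drift part is
\[
\preceq\eps\int_0^S\omega(s)v(s)^{-1/2}\scal s^{-1/2}\dd s\preceq\eps S^{1/2}.
\]
Both bounds equal $\eps^{3/5}$.

Now integrate the $\mathrm dW$ part against $p_\tau(x-y)\dd y$. Since $P_s$ is a contraction of $L^2$, the bracket of the result is at most
\[
\int_\Lambda p_\tau(x-y)^2\,\Theta(y)\dd y,\qquad\Theta(y)=\int_0^S\one_{\{t-s\le\varrho\}}f_s'(\phi^s(t,y))^2\dd s .
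\]
As $\|p_\tau\|_{L^2}^2\lesssim\tau^{-3/2}$, it suffices by BDG and Minkowski to show that $\|\Theta(y)\|_{L^p(\PP)}\preceq1$. The range $s\ge1$ contributes $\preceq\int_1^Ss^{-1}\dd s\preceq1$.

For $s\le1$ the pointwise bound $1/v(s)$ need not be integrable, and we use BDG in the reverse direction. Work on the $\fF_{t-1}$-measurable event $\{t-1\le\varrho\}$. By \eqref{eq:lag}, $\phi^s(t,y)-\phi^1(t,y)$ is the sum of a Gaussian martingale of variance at most $v(1)$ and a term $\preceq\eps$. So $\phi^*=\sup_{s\le1}|\phi^s(t,y)|$ has all $L^p$ norms $\preceq1$. Consider the local martingale
\[
r\mapsto\int_{t-1}^rf_{t-r'}'(\phi^{t-r'}(t,y))\scal{p_{t-r'}(y-\cdot),\mathrm dW_{r'}}.
\]
It equals $f_{t-r}(\phi^{t-r}(t,y))-f_1(\phi^1(t,y))$ minus a drift part. By \eqref{eq:rank} with $n=0$, its supremum is $\preceq(1+\phi^*)^M$. By BDG, its bracket $\int_0^1f_s'(\phi^s(t,y))^2\|p_s\|_{L^2}^2\dd s$ has all $L^p$ norms $\preceq1$. Since $\|p_s\|_{L^2}\gtrsim1$ for $s\le1$, this finishes the proof.
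\end{proof}

The terms of order $\eps^2$ in $w$ will be integrals over $\tau$ of
\[
F^{(1)}_\tau(t,x)=R_\tau'(\phi^\tau)\,P_\tau\big[f(\phi(t-\tau))\big](x),\qquad F^{(2)}_\tau(t,x)=H_{2,\tau}(\phi^\tau)\,P_\tau\big[R(\phi(t-\tau))\big](x).
\]
We now describe their conditional expectations. Fix $\tau>0$, $y\in\Lambda$ and $s\in(0,\infty]$. Let $(Y_1,Y_2)$ be a centred Gaussian vector with variances $v(\tau+s)-v(\tau)$ and $v(s)$, and covariance
\[
c=\int_0^s\scal{p_{\tau+s'}(y-\cdot),p_{s'}}\dd s'=\eps^3\sum_\theta\cos(\theta\cdot y)\int_0^se^{-(\tau+2s')q(\theta)}\dd s' .
\]
Note that $\E Y_1^2\lesssim\scal\tau^{-1/2}$. From this and the formula for $c$,
\begin{equation}\label{eq:c}
|c|\lesssim\scal\tau^{-1/4}v(s)^{1/2},\qquad|c|\le\bar c:=v(s+\tau/2)-v(\tau/2)\lesssim\scal\tau^{-1/2}.
\end{equation}
Suppressing $\tau$ and $y$ from the notation, define for $u=(u_1,u_2)\in\R^2$
\[
\Gamma^{(1)}_s(u)=\E\big[R_\tau'(u_1+Y_1)f(u_2+Y_2)\big],\qquad\Gamma^{(2)}_s(u)=\E\big[H_{2,\tau}(u_1+Y_1)R(u_2+Y_2)\big].
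\]
Both are smooth odd functions of $u$. Gaussian integration by parts gives
\begin{equation}\label{eq:Gamma2}
\Gamma^{(2)}_s(u)=H_{2,\tau+s}(u_1)R_s(u_2)+2cu_1R_s'(u_2)+c^2R_s''(u_2).
\end{equation}

For small $\tau$ and $y$ the vector $(Y_1,Y_2)$ is nearly degenerate, and derivatives of $\Gamma^{(1)}_s$ may be large. The next lemma shows that derivatives in the diagonal direction $\partial_+=\partial_1+\partial_2$ cost nothing. This is what allows $G$ to be merely measurable.

\begin{lem}\label{le:Gamma}
Let $s\in[1,\infty]$, $j\in\{0,1\}$ and $k\ge0$, with $1\le j+k\le3$. Then, uniformly in $\tau>0$ and $y$,
\[
|\partial_2^j\partial_+^k\Gamma^{(1)}_s(u)|\lesssim(1\wedge\tau)^{-\frac{1+j}2}\rho^{\,7-j-k}(1+|u|)^{2M},\qquad\rho=|u|+\scal{\tau\wedge s}^{-1/4}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:c} there is $\tau_*\ge1$, independent of $\eps$, such that $\bar c\le v(1)/2$ for $\tau\ge\tau_*$.

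\emph{The case $\tau\ge\tau_*$.} For $a\in[0,1]$ let $B_a(u)=\partial_1\E[R(u_1+Y_1')f(u_2+Y_2')]$, where $(Y_1',Y_2')$ has variances $v(\tau+s)$ and $v(s)$ and covariance $ac$. Then $B_1=\Gamma^{(1)}_s$ and $B_0(u)=R_{\tau+s}'(u_1)f_s(u_2)$. These covariance matrices are uniformly non-degenerate, so every derivative of $B_a$ is $\lesssim(1+|u|)^{2M}$. This settles $|u|\ge1$.

Let $|u|\le1$. Since $\partial_aB_a=c\,\partial_1\partial_2B_a$, Taylor's formula in $a$ gives
\[
\Gamma^{(1)}_s(u)=\sum_{i=0}^2\frac{c^i}{i!}R_{\tau+s}^{(i+1)}(u_1)f_s^{(i)}(u_2)+\frac{c^3}2\int_0^1(1-a)^2\,\partial_1^3\partial_2^3B_a(u)\dd a .
\]
We have $|c|\lesssim\rho^2$. By \eqref{eq:rank}, a derivative of order $l=j+k$ of the $i$-th summand is $\lesssim\rho^{2i}\rho^{(4-i)+(3-i)-l}=\rho^{7-l}$. The same derivative of the last term is $\lesssim\rho^6\lesssim\rho^{7-l}$.

\emph{The case $\tau\le\tau_*$.} Now $\rho\gtrsim1$. Moving part of the smoothing of $R$ into the Gaussian vector, we have
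\[
\Gamma^{(1)}_s(u)=\E\big[R_{\tau/2}'(u_1+Y_1')f(u_2+Y_2')\big],
\]
where $(Y_1',Y_2')$ now has variances $v(\tau+s)-v(\tau/2)$ and $v(s)$ and covariance $c$. Both variances are at least $\bar c$, because $v$ is increasing and concave. As $|c|\le\bar c$, we may write $(Y_1',Y_2')$ as $(Y_0,Y_0)$ plus an independent Gaussian vector, with $\E Y_0^2=(\bar c+c)/2$.

Let $\Pi(\theta)=\prod_{i=1}^3(1-|\theta_i|)_+$. Its Fourier transform is non-negative, so $\sum_\theta\Pi(\theta)\cos(\theta\cdot y)\ge0$ by Poisson summation. Therefore
\[
\bar c+c\ge\eps^3\sum_\theta\big(1+\cos(\theta\cdot y)\big)e^{-(\tau_*+2)q(\theta)}\gtrsim\eps^3\sum_\theta\big(1+\cos(\theta\cdot y)\big)\Pi(\theta)\gtrsim1 .
\]
So each $\partial_+$ can be moved onto the density of $Y_0$ at bounded cost. We write $\partial_2=\partial_+-\partial_1$ and let $\partial_1$ act on $R_{\tau/2}'$. The claim follows from $|R^{(i)}_{\tau/2}(u)|\lesssim\tau^{-i/2}(1+|u|)^M$.
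\end{proof}

Mehler's formula reads
\[
\Gamma^{(1)}_\infty(u)=\sum_{i\ge0}\frac{\cC(\tau,y)^i}{i!}R_\infty^{(i+1)}(u_1)f_\infty^{(i)}(u_2).
\]
The $n$-th derivatives of $R_\infty$ and $f_\infty$ at $0$ equal $n!\,a_n$ for $n\ge5$ and $n\ge3$ respectively, and vanish otherwise. So the bracket in \eqref{eq:m} is $\partial_+\Gamma^{(1)}_\infty(0)$. By Lemma~\ref{le:Gamma},
\begin{equation}\label{eq:gamma}
\gamma=\int_0^\infty\gamma(\tau)\dd\tau,\qquad\gamma(\tau):=\int_\Lambda p_\tau(y)\,\partial_+\Gamma^{(1)}_\infty(0)\dd y,\qquad|\gamma(\tau)|\lesssim\omega(\tau)\,\tau^{-1/2}\scal\tau^{-1}.
\end{equation}

\subsection{The second order terms}

\begin{prop}\label{pr:second}
We have $\displaystyle\int_{\eps^2}^SF^{(1)}_\tau\dd\tau\equiv\gamma\phi$ and $\displaystyle\int_{\eps^2}^SF^{(2)}_\tau\dd\tau\equiv0$.
\end{prop}

\begin{proof}
Let $8S\le t\le\varrho$, $\tau\in[\eps^2,S]$ and $s\in(0,S]$. Put
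\[
\uu_s=\big(\phi^{\tau+s}(t,x),\ \phi^s(t-\tau,x-y)\big).
\]
By \eqref{eq:lag}, the conditional expectation of $F^{(i)}_\tau(t,x)$ given $\fF_{t-\tau-s}$ under $\PP^0$ is $\int p_\tau(y)\Gamma^{(i)}_s(\uu_s)\dd y$. Arguing as for \eqref{eq:ito}, and writing $s=t-\tau-r$, we get
\begin{equation}\label{eq:ito2}
\begin{split}
F^{(i)}_\tau={}&\int_\Lambda p_\tau(y)\,\Gamma^{(i)}_S(\uu_S)\dd y\\
&+\int_\Lambda p_\tau(y)\int_{t-\tau-S}^{t-\tau}\big\langle\partial_1\Gamma^{(i)}_s(\uu_s)\,p_{\tau+s}(x-\cdot)+\partial_2\Gamma^{(i)}_s(\uu_s)\,p_s(x-y-\cdot),\mathrm d\widetilde W_r\big\rangle\dd y .
\end{split}
\end{equation}

\noindent\emph{Step 1: the stochastic integral.}
We claim that, for $i=1,2$ and $r\le\varrho$,
\begin{equation}\label{eq:k}
\begin{split}
\partial_1\Gamma^{(i)}_s(\uu_s)&\preceq k_1(\tau,s):=\omega(s)\big(\tau^{-1}\scal\tau^{1/4}+\scal\tau^{-1/4}\scal s^{-1}\big),\\
\partial_2\Gamma^{(i)}_s(\uu_s)&\preceq k_2(\tau,s):=\omega(s)\,v(s)^{-1/2}\big(\tau^{-1}+\scal\tau^{-1/2}\scal s^{-1/2}\big).
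\end{split}
\end{equation}
For $i=2$, differentiate \eqref{eq:Gamma2}, and use \eqref{eq:rankphi} with the first bound in \eqref{eq:c}. This gives the second summands in \eqref{eq:k}.

For $i=1$, we have $\partial_1\Gamma^{(1)}_s=\E[R_\tau''f]$, and Gaussian integration by parts gives
\[
\partial_2\Gamma^{(1)}_s=v(s)^{-1}\big(\E[R_\tau'f\,Y_2]-c\,\E[R_\tau''f]\big).
\]
Here the derivatives of $R_\tau$ are evaluated at $u_1+Y_1$, and $f$ at $u_2+Y_2$. At $u=\uu_s$, the $L^p$ norms of $u_1+Y_1$ with respect to $Y$ are $\preceq\scal\tau^{-1/4}$. By \eqref{eq:rank}, those of $R_\tau'$, $R_\tau''$ and $f$ are then $\preceq\tau^{-1}$, $\tau^{-1}\scal\tau^{1/4}$ and $\omega(s)$. With \eqref{eq:c}, this gives the first summands in \eqref{eq:k}.

Now integrate the second line of \eqref{eq:ito2} over $\tau\in[\eps^2,S]$. Its $\mathrm dW$ part is a fluctuation of weight
\[
\preceq\int_{\eps^2}^S\!\int_0^S(k_1+k_2)\dd s\dd\tau\preceq S^{5/4}=\eps^{-1}.
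\]
By Lemma~\ref{le:drift} and Minkowski's inequality, the $\nn\cdot$ norm of its drift part is
\[
\preceq\eps\int_{\eps^2}^S\!\int_0^S\big(k_1\scal{\tau+s}^{-3/4}+k_2\scal s^{-3/4}\big)\dd s\dd\tau\preceq\eps S^{1/2}=\eps^{3/5}.
\]
Hence
\[
\int_{\eps^2}^SF^{(i)}_\tau\dd\tau\equiv I^{(i)}:=\int_{\eps^2}^S\!\int_\Lambda p_\tau(y)\,\Gamma^{(i)}_S(\uu_S)\dd y\dd\tau .
\]

\noindent\emph{Step 2: the term $I^{(2)}$.}
By \eqref{eq:Gamma2}, \eqref{eq:rankphi} and the second bound in \eqref{eq:c},
\[
\Gamma^{(2)}_S(\uu_S)\preceq S^{-7/4}+\scal\tau^{-1/2}S^{-5/4}+\scal\tau^{-1}S^{-3/4}.
\]
So $I^{(2)}\preceq S^{-3/4}$, which proves the second assertion.

\medskip\noindent\emph{Step 3: linearisation of $I^{(1)}$.}
Write $\Gamma=\Gamma^{(1)}$ and $\uu_S=(u_1,u_2)$, so that $|\uu_S|\preceq S^{-1/4}$. With $\varphi=P_S\phi(t-\tau-S)$, we have $u_1=P_\tau\varphi(x)$ and $u_2=\varphi(x-y)$. Factorising $P_S=P_{S/2}P_{S/2}$ gives $\nabla\varphi\preceq S^{-3/4}$. We use the first moment bound on $p_\tau$, the identity $\int p_\tau=e^{-\eps^2\tau}$, and $\eps^2\tau S^{-1/4}\le S^{-3/4}$. These give
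\[
u_1-u_2\preceq\big(\scal\tau^{1/2}+|y|\big)S^{-3/4}.
\]
We first replace $u_2$ by $u_1$, and then expand the odd function $a\mapsto\Gamma_S(a,a)$ to third order. At all points involved, $\rho\preceq\scal\tau^{-1/4}$. Lemma~\ref{le:Gamma} with $(j,k)=(1,0)$ and $(0,3)$ yields
\begin{equation}\label{eq:lin}
\Gamma_S(\uu_S)-\partial_+\Gamma_S(0)\,u_1\preceq(1\wedge\tau)^{-1}\Big(\scal\tau^{-3/2}\big(\scal\tau^{1/2}+|y|\big)+\scal\tau^{-1}\Big)S^{-3/4}.
\end{equation}

Next we replace $\partial_+\Gamma_S(0)$ by $\partial_+\Gamma_\infty(0)$. Let $A=\big(P_{\tau+S}\bar X(0)(y),P_S\bar X(0)(0)\big)$. Its covariance matrix is the difference between those of $(Y_1,Y_2)$ at $s=\infty$ and at $s=S$. So $\partial_+\Gamma_\infty(0)=\E\,\partial_+\Gamma_S(A)$. We have $\E|A|^2\lesssim S^{-1/2}$, and since $|\theta|^2\lesssim q(\theta)$,
\[
\E|A_1-A_2|^2=\eps^3\sum_\theta\big|e^{-\tau q+i\theta\cdot y}-1\big|^2\,\frac{e^{-2Sq}}{2q}\lesssim(\tau+|y|^2)\|p_S\|_{L^2}^2\lesssim(\tau+|y|^2)S^{-3/2}.
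\]
We replace $A_2$ by $A_1$, and expand the even function $a\mapsto\partial_+\Gamma_S(a,a)$ to second order. Lemma~\ref{le:Gamma} with $(j,k)=(1,1)$ and $(0,3)$, together with H\"older's inequality, gives
\begin{equation}\label{eq:Sinfty}
|\partial_+\Gamma_\infty(0)-\partial_+\Gamma_S(0)|\lesssim(1\wedge\tau)^{-1}\Big(\scal\tau^{-5/4}(\tau^{1/2}+|y|)S^{-3/4}+\scal\tau^{-1}S^{-1/2}\Big).
\end{equation}

Integrate these bounds against $|p_\tau(y)|\dd y\dd\tau$ over $\Lambda\times[\eps^2,S]$. By Lemma~\ref{le:L1}, the right side of \eqref{eq:lin} contributes $\preceq S^{-3/4}$, and that of \eqref{eq:Sinfty} contributes $\preceq S^{-1/2}$. As $u_1=\phi^{\tau+S}\preceq S^{-1/4}$, we conclude that
\[
I^{(1)}-\int_{\eps^2}^S\gamma(\tau)\,\phi^{\tau+S}\dd\tau\preceq S^{-3/4}.
\]

\noindent\emph{Step 4: removal of the time lag.}
For $D\le2S$ we have $\phi-\phi^D=\int_{t-D}^t\scal{p_{t-r}(x-\cdot),\mathrm d\widetilde W_r}$. The $\mathrm dW$ part has weight $\preceq S$. By Lemma~\ref{le:drift}, the drift part has $\nn\cdot$ norm $\preceq\eps S^{1/4}$. So $\phi^D\equiv\phi$, uniformly in $D$. Since $\gamma(\cdot)$ is integrable,
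\[
I^{(1)}\equiv(\gamma-\gamma')\phi,\qquad\gamma':=\gamma-\int_{\eps^2}^S\gamma(\tau)\dd\tau .
\]
By \eqref{eq:gamma}, $\gamma'\preceq S^{-1/2}$. Therefore $\gamma'\phi\equiv\gamma'\phi^S\preceq S^{-3/4}$, which proves the first assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{th:averaging}}

We work on $\{t\le\varrho\}$. For $t\le2$ we take $J=0$, since $w\preceq\eps\,\omega(t)\lesssim\eE(t)$ by \eqref{eq:crude}. For $t>2$, the field $J$ is the sum of the fluctuations produced below.

\subsubsection{The term $\eps R(\phi)$}

Apply \eqref{eq:ito} with $D=(t/2)\wedge N$. This gives
\begin{equation}\label{eq:first}
\eps R(\phi)=\eps R_D(\phi^D)+J_1+\eps\int_0^DR_\tau'(\phi^\tau)\,P_\tau b(t-\tau)(x)\dd\tau .
\end{equation}
By \eqref{eq:rankphi}, $R_\tau'(\phi^\tau)\preceq\omega(\tau)\tau^{-1/2}\scal\tau^{-1/2}$, and the integral of this bound over $[0,N]$ is $\preceq1$. So $J_1$ is a fluctuation of weight $\preceq\eps$, and the last term of \eqref{eq:first} is $\preceq\eps^2$. The first term is $\preceq\eps D^{-5/4}$. This is $\lesssim\eps t^{-1}$ for $t\le2N$, and equals $\eps^{21/8}$ for $t\ge2N$. In both cases it is $\lesssim\eE(t)$.

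If $t<8S$, then $\eps^{2-\nu}\lesssim\eps t^{-1}\lesssim\eE(t)$. In view of \eqref{eq:crude}, the theorem is proved for such $t$.

From now on let $t\ge8S$. Then $D\ge S$, and $t-\tau\ge S+1$ for $\tau\le D$. We discard three parts of the last term of \eqref{eq:first}:
\begin{itemize}
\item the range $\tau\le\eps^2$, which is $\preceq\eps^3$ by \eqref{eq:crude};
\item the range $\tau\ge S$, whose $\nn\cdot$ norm is $\preceq\eps^{13/5}$ by Lemma~\ref{le:drift};
\item on the remaining range, the contribution of $\eps^2m\phi$ to $b$, which is $\preceq\eps^3$.
\end{itemize}
What is left is $-\eps^2\int_{\eps^2}^SF^{(1)}_\tau\dd\tau$. By Proposition~\ref{pr:second}, the sum $\eps R(\phi)+\eps^2\gamma\phi$ is therefore a fluctuation of weight $\preceq\eps$, up to an error of $\nn\cdot$ norm $\preceq\eE(t)$.

\subsubsection{The term $\eps H_2(\phi)z$}

By \eqref{eq:zmild}, the process $r\mapsto z^{t-r}(t,x)$ is absolutely continuous, with derivative $P_{t-r}(w+h)(r)(x)$. We apply the product rule to $H_{2,t-r}(\phi^{t-r})z^{t-r}$ on $[t-S,t]$ and obtain
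\[
\begin{split}
\eps H_2(\phi)z={}&\eps H_{2,S}(\phi^S)z^S+2\eps\int_{t-S}^t\phi^{t-r}z^{t-r}\scal{p_{t-r}(x-\cdot),\mathrm d\widetilde W_r}\\
&+\eps\int_0^SH_{2,\tau}(\phi^\tau)\,P_\tau(w+h)(t-\tau)(x)\dd\tau .
\end{split}
\]
By \eqref{eq:rankphi} and the condition on $P_Sz$ in \eqref{eq:stop}, the first term is
\[
\preceq\eps^{2-\nu}S^{-1/2}\big(S^{-1/4}+e^{-t/N}\big)=\eps^{\frac{13}5-\nu}+\eps^{\frac{12}5-\nu}e^{-t/N}\le\eE(t),
\]
where we used $\eps^{12/5-\nu}\le\eps N^{-1}$.

In the second term, $\phi^\tau z^\tau\preceq\eps^{1-\nu}\omega(\tau)\scal\tau^{-1/4}$. So the $\mathrm dW$ part is a fluctuation of weight $\preceq\eps^{2-\nu}S^{3/4}\le\eps$. By Lemma~\ref{le:drift}, the $\nn\cdot$ norm of the drift part is $\preceq\eps^{3-\nu}\int_0^S\omega(\tau)\scal\tau^{-1}\dd\tau\preceq\eps^{3-\nu}$.

In the third term, $H_{2,\tau}(\phi^\tau)\preceq\omega(\tau)\scal\tau^{-1/2}$. By \eqref{eq:crude}, replacing $w+h$ by $\eps R(\phi)$ causes an error $\preceq\eps^{3-\nu}S^{1/2}=\eps^{13/5-\nu}$. The range $\tau\le\eps^2$ contributes $\preceq\eps^4$. What is left is $\eps^2\int_{\eps^2}^SF^{(2)}_\tau\dd\tau$, which has the required form by Proposition~\ref{pr:second}.

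The only other term in \eqref{eq:w} is $w_0\preceq\eps^{3-2\nu}\le\eE(t)$. This proves Theorem~\ref{th:averaging}.\qed

\appendix

\section{Heat kernel estimates}\label{app:kernel}

Assumption~\ref{as:Q} implies that, for all $r>0$, $\delta>0$ and $n\le5$,
\[
\qQ(r)\gtrsim r^2+r^{3+\eta},\qquad|r^n\qQ^{(n)}(r)|\lesssim_\delta\qQ(r)+\qQ(r)^{1+\delta}.
\]
The first lemma is a variant of the dyadic bounds in \cite[Appendix A.2]{EX}. We write $|x|$ for the distance from $x$ to the origin of $\Lambda$.

\begin{lem}\label{le:L1}
For every $\delta>0$, uniformly in $s>0$ and $\eps$,
\[
\|p_s\|_{L^1}+\scal s^{-1/2}\int_\Lambda|x|\,|p_s(x)|\dd x+s^{1/2}\|\nabla p_s\|_{L^1}\lesssim_\delta(1+s^{-\delta})\,e^{-\eps^2s}.
\]
\end{lem}

\begin{proof}
The kernel $e^{\eps^2s}p_s$ is the periodisation of the kernel on $\R^3$ with symbol $e^{-s\qQ(|\theta|)}$. Periodisation does not increase the three norms, so we work on $\R^3$. By the chain rule, for $1\le n\le5$,
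\[
|\theta|^n|\nabla^ne^{-s\qQ}|\lesssim\sum_{k=1}^n\big(s\qQ+s^{-\delta}(s\qQ)^{1+\delta}\big)^ke^{-s\qQ}\lesssim(1+s^{-5\delta})e^{-c_0s|\theta|^2}
\]
for some $c_0>0$. The final bound also holds for $n=0$. Put $\ell_0=\scal s^{-1/2}$. For $|\theta|\le2\ell_0$ and $0\le n\le5$, we also have $|\theta|^n|\nabla^n(e^{-s\qQ}-1)|\lesssim s|\theta|^2$.

Let $\vartheta$ be smooth, equal to $1$ on the unit ball and supported in the ball of radius $2$. For $\ell\in\ell_02^{\Z}$ put $\vartheta_\ell=\vartheta(\cdot/\ell)-\vartheta(2\,\cdot/\ell)$. Then
\[
e^{-s\qQ}=\vartheta(\cdot/\ell_0)+\sum_{\ell\le\ell_0}\vartheta_\ell\,(e^{-s\qQ}-1)+\sum_{\ell>\ell_0}\vartheta_\ell\,e^{-s\qQ}.
\]
The first term obeys the claimed bounds by scaling. After five integrations by parts, the kernel of the piece at scale $\ell$ is $\lesssim A_\ell\,\ell^3(1+\ell|x|)^{-5}$, and its gradient is bounded by $\ell$ times this. Here $A_\ell=s\ell^2$ for $\ell\le\ell_0$, and $A_\ell=(1+s^{-5\delta})e^{-c_0s\ell^2/4}$ for $\ell>\ell_0$. The three norms of this piece are thus $\lesssim A_\ell$, $A_\ell/\ell$ and $A_\ell\,\ell$. Summing over $\ell$ and renaming $\delta$ gives the lemma.
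\end{proof}

\begin{lem}\label{le:L2}
The function $\|p_s\|_{L^2}^2$ is decreasing in $s$, is $\lesssim s^{-3/2}$, and is $\gtrsim1$ for $s\le1$. Moreover $\sigma_\eps\to\sigma$, and
\[
v(s)\gtrsim1\wedge s,\qquad\sigma_\eps^2-v(s)\lesssim\scal s^{-1/2}.
\]
For some $\alpha>0$, the map
\[
(s,t,x)\mapsto\one_{\{r<t\}}\,p_{s+t-r}(x-y)\in L^2(\mathrm dr\dd y)
\]
is $\alpha$-H\"older continuous on $[0,\infty)\times\R\times\Lambda$, uniformly in $\eps$.
\end{lem}

\begin{proof}
By Parseval's identity,
\[
\|p_s\|_{L^2}^2=\eps^3\sum_\theta e^{-2sq(\theta)}\lesssim e^{-2\eps^2s}(\eps+s^{-1/2})^3\lesssim s^{-3/2}.
\]
The frequencies $|\theta|\le1$ give the lower bound. Next, $\sigma_\eps^2=\eps^3\sum_\theta(2q)^{-1}$ is a Riemann sum. The zero mode contributes $\eps/2$, and the other terms are dominated by the integrable function $(|\theta|^2+|\theta|^{3+\eta})^{-1}$. So $\sigma_\eps\to\sigma$, and the bounds on $v$ follow.

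Finally, let the parameters move by $d\le1$. By Parseval's identity and $|\theta|^2\lesssim q$, the squared $L^2$ increment is
\[
\lesssim\eps^3\sum_\theta\frac{1\wedge dq}q\le d^{2\alpha}\,\eps^3\sum_\theta q^{2\alpha-1}.
\]
This is $\lesssim d^{2\alpha}$ if $(3+\eta)(1-2\alpha)>3$.
\end{proof}

The test functions $\psi_{t,x}$ of Section~\ref{sec:corrector} inherit this H\"older continuity. Those for $z$ and $P_Sz$ are the functions above times a bounded Lipschitz cutoff, and the one for $Nh$ is a difference of two of them.

\section{The cubic equation}\label{app:cubic}

Given $\lambda\in\R$ and $U\in\bB^\beta$, we denote by $\Phi$ the paracontrolled solution of \eqref{eq:phi43} with $\Phi(0)=X(0)+U$, normalised as in \cite[Appendix B]{EX}. It is a measurable function of $(U,\xi)$, defined up to a lifetime $T_*>0$, and $\Phi-X\in C([0,T_*);\bB^\beta)$. We have $T_*=\infty$ for $\lambda>0$ by \cite{MW17}, and trivially for $\lambda=0$.

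\begin{thm}[Erhard--Xu]\label{th:cubic}
Let Assumption~\ref{as:Q} hold, let $\lambda_\eps\to\lambda$, and let $U_\eps\to U$ in $\bB^\beta$ in probability. Let $\Psi_\eps$ solve \eqref{eq:cubic} with $\Psi_\eps(0)=X_\eps(0)+U_\eps$. Fix $T,\delta>0$. Then the probability that $T<T_*$ and $\Psi_\eps$ explodes by time $T$ tends to zero, and \eqref{eq:conv} holds with $\Psi_\eps$ and its lifetime in place of $\Phi_\eps$ and $\zeta_\eps$.
\end{thm}

This is the case $V(u)=u^4/4$ of \cite[Theorems 3.3 and 4.1]{EX}, combined as in the proof of Theorem 1.3 there. Theorem 3.3 allows the coupling constant to depend on $\eps$, and the exponent of its weight can be taken arbitrarily small. By Wick's formula, $\widetilde m$ is the constant $-9\lambda_\eps^2C_\eps^{(2)}$ of that paper. The two theorems are stated on the unit time interval. Longer intervals follow by restarting on overlapping intervals, since the conclusion at a fixed positive time is again the hypothesis on the initial data.

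\begin{cor}\label{cor:cubic}
In the same setting, for every $\kappa>0$,
\[
\PP\Big(T<T_*,\ \sup_{t\le T}[\Psi_\eps]_t>\eps^{-\kappa}/2\Big)\to0 .
\]
\end{cor}

\begin{proof}
By Lemma~\ref{le:L2}, the Gaussian field $\scal s^{1/4}P_s\bar X(t)(x)$ has variance $\lesssim1$ and is H\"older continuous in $L^2(\PP)$. Its H\"older constant and the size of its parameter set are bounded by a fixed power of $1/\eps$. A union bound on a fine grid and Kolmogorov's criterion give $\sup_{t\le T}[X_\eps]_t\le\eps^{-\kappa/2}$ with probability tending to one.

By Lemma~\ref{le:L1},
\[
[\Psi_\eps-X_\eps]_t\lesssim\eps^{1/8}(1\wedge t/\eps^2)^\kappa\,\|(\Psi_\eps-X_\eps)(t)\|_\beta .
\]
By Theorem~\ref{th:cubic} with $\delta=\kappa$, the supremum of the right side over $t\le T$ tends to zero in probability on $\{T<T_*\}$.
\end{proof}

\end{document}
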